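\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, enumerate, bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\KL}{KL}
\def \R {\mathbb{R}}
\def \P {\mathbb{P}}
\def \one {{\bf 1}}
\def \e {\varepsilon}
\def \d {\delta}
\def \At {\mathcal{A}}
\def \LL {\mathcal{L}}
\def \va {\bm{a}}
\def \vx {\bm{x}}
\def \vy {\bm{y}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\title[1-bit compressed sensing with arbitrary measurement vectors]{1-bit compressed sensing with arbitrary measurement vectors and attribute-efficient learning of decision lists: a reweighting approach}
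\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study 1-bit compressed sensing when the measurement vectors come from an arbitrary unknown distribution. No moment, independence or conditioning assumptions are made. We ask only that the sum $\ip{\va}{\vx}$ lose at most a factor $\kappa$ to cancellation among its terms. For every fixed $\e>0$, we show that the sign pattern of an $s$-sparse signal in $\R^n$ can be learned from $\mathrm{poly}(s,\kappa,\log n)$ bits in time $n^{O(s^{\e}\log n)}$, whereas a search over supports takes time about $n^{s}$. The guarantee is uniform over signals and tolerates an inverse-polynomial fraction of adversarial flips. A companion result covers sparse binomial regression with an unknown link.

As a special case, decision lists of length $k$ can be learned under every distribution from $\mathrm{poly}(k,\log n)$ examples in time $n^{O(k^{\e}\log n)}$. Blum asked in 1990 whether this number of examples suffices for a polynomial-time learner. We do not reach polynomial time. However, as far as we know, all earlier learners with this number of examples need time $n^{k^{1-o(1)}}$ in the worst case, a barrier that the method of polynomial threshold functions provably cannot pass.
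\end{abstract}

\maketitle

\section{Introduction}

\subsection{One-bit compressed sensing}

Let $\vx \in \R^n$ be a signal with at most $s$ nonzero entries. In {\em 1-bit compressed sensing} \cite{BB} one is given measurement vectors $\va_1,\ldots,\va_m \in \R^n$ and the bits
\begin{equation} \label{eq:model}
y_i = \sign \ip{\va_i}{\vx}, \qquad i=1,\ldots,m,
\end{equation}
some of which may be wrong. In the statistical version of the problem, {\em sparse binomial regression}, the bits are random and satisfy
\begin{equation} \label{eq:glm}
\E (y_i \mid \va_i) = \theta(\ip{\va_i}{\vx}).
\end{equation}
Plan and Vershynin \cite{PV} proved that for Gaussian measurement vectors, one convex program solves both problems with $m = O(s\log(2n/s))$, and that it needs no knowledge of $\theta$.

The Gaussian assumption is not what makes so few bits informative. For any distribution of the $\va_i$, about $s \log n$ bits \eqref{eq:model} determine most future bits. But extracting this information seems to require a search through all $\binom{n}{s}$ supports. This paper asks whether the search can be avoided when nothing is known about the distribution.

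\subsection{Arbitrary measurement vectors}

From now on $\va,\va_1,\ldots,\va_m$ are independent random vectors with a common distribution, which is {\em arbitrary and unknown}. Their coordinates may be discrete, dependent and heavy-tailed. In this generality distant signals can produce identical bits, so $\vx$ is not identifiable. The object to recover is its sign pattern. We look for a function $\hat f : \R^n \to \{-1,1\}$ for which
$$
\P \{ \hat f(\va) \ne \sign \ip{\va}{\vx} \}
$$
is small. If $\va$ is standard Gaussian and $\hat f = \sign\ip{\cdot}{\hat\vx}$, this probability is the angle between $\hat\vx$ and $\vx$ divided by $\pi$.

Our one structural hypothesis concerns the {\em cancellation number}
\begin{equation} \label{eq:cond}
\cond(\va,\vx) := \frac{\sum_j |a_j x_j|}{\big| \sum_j a_j x_j \big|},
\end{equation}
which we set to $\infty$ if the denominator vanishes. This is the usual condition number of a sum. It puts no restriction on the sizes of the terms, nor on the coordinates of $\va$ outside the support of $\vx$. It can be bounded by $3$ while the classical margin is exponentially small in $s$.

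\subsection{The signal set}

For $b \ge 1$ we consider
$$
K = \{ \vx \in \R^n :\; \|\vx\|_0 \le s, \ \ 2^{-b} \le |x_j| \le 2^{b} \text{ whenever } x_j \ne 0 \}.
$$
The parameter $b$ will enter only through the product $nb$, in the same way as the dimension. So a dynamic range as large as $2^{n}$ is essentially free.

\subsection{Main results}

Our decoders take a bound $\kappa \ge 1$ on the cancellation number, and two tuning parameters: an integer $L \ge 1$ and a number $M$. They are deterministic and run in time
\begin{equation} \label{eq:time}
m^{C} \, (nbM)^{\, C L s^{1/L} \left( 1 + \frac{\log (nb)}{\log M} \right)} .
\end{equation}
The main feature of this bound is that the sparsity appears in the exponent as $s^{1/L}$.

\begin{theorem}[Uniform recovery, adversarial noise] \label{thm:main}
Let $\d \in (0,1]$ and assume that
\begin{equation} \label{eq:m}
M \ge \max\big(16 \kappa s, \, \log(em)\big), \qquad m \ge \d^{-1} M^{30 \cdot 2^L} \log(2nb).
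\end{equation}
There is a decoder with running time \eqref{eq:time} for which the following holds under every distribution, with probability at least $1-\exp(-\d m/8)$ over $\va_1,\ldots,\va_m$. Let $\vx \in K$, $\tau \ge 0$ and $\vy \in \{-1,1\}^m$ be such that all but at most $\tau m$ indices $i$ satisfy
\begin{equation} \label{eq:regular}
y_i = \sign\ip{\va_i}{\vx} \quad \text{and} \quad \cond(\va_i,\vx) \le \kappa .
\end{equation}
Then on input $(\va_i,y_i)_{i \le m}$ the decoder returns a function $\hat f$ with
$$
\P_{\va} \{ \hat f(\va) \ne \sign\ip{\va}{\vx} \} \le \d + M^{10 \cdot 2^L} \tau .
$$
\end{theorem}

The function $\hat f$ can be evaluated in time $M^{O(2^L)}$. For constant $L$, the theorem says that {\em polynomially many bits can be decoded in time subexponential in the sparsity}.

\begin{corollary}[Polynomially many measurements] \label{cor:poly}
Fix $\e \in (0,1)$. Let $n \ge 2$ and $b, \kappa, \d^{-1} \le n^2$, and put $A = \kappa s \log(en)$. Then for some
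$$
m \le \d^{-1} A^{C(\e)},
$$
the decoder of Theorem~\ref{thm:main} runs in time $n^{C(\e) s^{\e} \log n}$ and has error at most $\d + A^{C(\e)} \tau$.
\end{corollary}

Indeed, take $L = \lceil 1/\e \rceil$, $M = C_1(\e) A$, and the smallest $m$ allowed by \eqref{eq:m}. Then $\log(em) \le C\log(en) + 30 \cdot 2^L \log M \le M$ if $C_1(\e)$ is large enough.

\medskip

Our second theorem treats the random model \eqref{eq:glm}. Here a term $a_jx_j$ may cancel freely as long as it is not much larger than the noise.

\begin{theorem}[Fixed signal, unknown link] \label{thm:glm}
Assume \eqref{eq:m} with $\d=1$. There is a decoder with running time \eqref{eq:time} that has the following property. Let $\theta : \R \to [-1,1]$ be nondecreasing and $1$-Lipschitz, with $|\theta(t)-\sign t| \le 2e^{-|t|}$ for all $t$. Let $\vx \in K$ satisfy
\begin{equation} \label{eq:floor}
\sum_j |a_j x_j| \le \kappa \max\big( |\ip{\va}{\vx}|, 1 \big) \quad \text{almost surely}.
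\end{equation}
Suppose that the pairs $(\va_i,y_i) \in \R^n \times \{-1,1\}$ are independent and follow \eqref{eq:glm}. Then with probability at least $1-1/m$ the decoder, which is not given $\theta$, returns a function $\hat p$ with
$$
\E_{\va} \big( \hat p(\va) - \theta(\ip{\va}{\vx}) \big)^2 \le 10/M .
$$
\end{theorem}

\begin{remark}[Decision lists]
A decision list of length $k$ is the sign pattern of a $(k+1)$-sparse signal whose cancellation number never exceeds $3$. Thus Theorem~\ref{thm:main} applies to decision lists with no hypothesis at all. This is our principal application; see Corollary~\ref{cor:lists}.
\end{remark}

\begin{remark}[Limitations]
The running time is not polynomial. In Corollary~\ref{cor:poly} it improves on exhaustive search when $\log n \ll s^{1-\e}$. For larger $n$, an improvement requires a larger $M$ and hence more measurements. The exponent $C(\e)$ is exponential in $1/\e$. We obtain nothing new for signals with exponentially large cancellation.
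\end{remark}

\subsection{Organization}

Section~\ref{sec:cond} explains the cancellation number and discretizes the signal set. Section~\ref{sec:applications} gives applications and compares them with earlier work. In Section~\ref{sec:deducing} both theorems are reduced to one deterministic statement about weak recovery, Proposition~\ref{prop:weak}. That proposition contains the new argument, and it is proved in Section~\ref{sec:weak}.

\subsection{Notation}

Logarithms are natural. The letter $C$ stands for absolute constants, and $C(\e)$ for constants that depend only on $\e$. We put $\sign 0 = 1$ and $\clip(t) = \max(-1,\min(1,t))$. Given $\va_1,\ldots,\va_m$, a function or a set on $\R^n$ is also viewed as a function or a set on $[m]=\{1,\ldots,m\}$, through the map $i \mapsto \va_i$. For a probability measure $\mu$ on $[m]$, we write $\E_\mu$ for the expectation and $\mu_Z$ for $\mu$ conditioned on $Z$. Running time counts arithmetic operations, comparisons and evaluations of the exponential function.

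We assume \eqref{eq:m} throughout. It gives $M \ge 30 \cdot 2^L \log M$, so $M \ge 100$ and $L \le M$.

\section{Cancellation and sparsity} \label{sec:cond}

\subsection{The cancellation number}

Without distributional assumptions, the performance of $\ell_1$ methods is governed by the {\em margin}
$$
\mathrm{mar}(\va,\vx) = \frac{|\ip{\va}{\vx}|}{\|\va\|_\infty \|\vx\|_1}.
$$
If the margin is always at least $\gamma$, then Littlestone's Winnow algorithm \cite{Littlestone} reaches constant accuracy from $O(\gamma^{-2}\log n)$ bits. The next proposition compares the margin with the cancellation number.

\begin{proposition}[Cancellation number] \label{prop:cond}
Suppose that $\ip{\va}{\vx} \ne 0$.
\begin{enumerate}[1.]
\item \label{part:scale} For every $t \ne 0$ and every invertible diagonal matrix $D$, we have $\cond(tD\va, D^{-1}\vx) = \cond(\va,\vx)$.
\item \label{part:margin} We have $\cond(\va,\vx) \le 1/\mathrm{mar}(\va,\vx)$.
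\item \label{part:units} Let $a'_j = |x_j| a_j$, and let $x'_j = \sign x_j$ on the support of $\vx$ and $x'_j=0$ elsewhere. Then $1/\mathrm{mar}(\va',\vx') \le \|\vx\|_0 \cond(\va,\vx)$.
\item \label{part:lacunary} If $\va \in \{-1,0,1\}^n$ and any two nonzero entries of $\vx$ differ in magnitude by a factor of at least $3$, then $\cond(\va,\vx) \le 3$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part~\ref{part:scale} is immediate, and part~\ref{part:margin} is H\"older's inequality. For part~\ref{part:units}, note that $\ip{\va'}{\vx'} = \ip{\va}{\vx}$ and $\|\va'\|_\infty \le \sum_j |a_jx_j|$. In part~\ref{part:lacunary}, let $u$ be the largest of the numbers $|a_jx_j|$. The others add up to at most $u/2$, so the ratio \eqref{eq:cond} is at most $(3u/2)/(u/2)$.
\end{proof}

Thus a small cancellation number means that the margin {\em would} be large if each coordinate were measured in the right units. Those units depend on the unknown signal. In the given units the margin may be as small as $3^{-s}$, as in part~\ref{part:lacunary}.

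\subsection{Atoms}

An {\em atom} is a function $g(\va) = c\,a_j$, where $j \in [n]$ and $c = \pm(1+M^{-4})^{l}$ for an integer $l$, subject to $2^{-b-1} \le |c| \le 2^{b}$. Let $\At$ be the set of atoms and $N = |\At|$. Since $t \log 2 \le \log(1+t) \le t$ on $[0,1]$, we have
\begin{equation} \label{eq:N}
M^4 \le N \le 8nbM^4, \qquad \log N \le M \log(2nb).
\end{equation}
Given $\vx \in K$, round each nonzero entry towards zero to the nearest admissible coefficient $c$. This produces a set $S(\vx)$ of at most $s$ atoms such that, for all $\va$,
\begin{equation} \label{eq:rounding}
\sum_{g \in S(\vx)} |g(\va)| \le \sum_j |a_jx_j|, \qquad
\Big| \sum_{g \in S(\vx)} g(\va) - \ip{\va}{\vx} \Big| \le M^{-4} \sum_{g \in S(\vx)} |g(\va)| .
\end{equation}
Let $S \subset \At$ be nonempty. We call an index $i \in [m]$ {\em $(S,\gamma)$-clean} if
$$
y_i \sum_{g \in S} g(\va_i) \ge \gamma \max_{g \in S} |g(\va_i)| > 0 .
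$$

\begin{lemma}[Discretization] \label{lem:clean}
Every index that satisfies \eqref{eq:regular} is $(S(\vx), \frac{1}{2\kappa})$-clean.
\end{lemma}

\begin{proof}
Write $\va=\va_i$. By \eqref{eq:regular} and \eqref{eq:rounding}, we have $y_i \sum_{g \in S(\vx)} g(\va) \ge (\kappa^{-1} - M^{-4}) \sum_j |a_jx_j|$. The first factor is at least $1/(2\kappa)$. The second is at least $\max_g |g(\va)|$, which is positive because $\ip{\va}{\vx} \ne 0$.
\end{proof}

\section{Applications to sparse signal models} \label{sec:applications}

\subsection{1-bit compressed sensing}

The Gaussian theory has advanced considerably since \cite{JLBB, PV}. Matsumoto and Mazumdar \cite{MM} obtain error $\d+\tau$ from $s/\d$ measurements in polynomial time, up to logarithmic factors. Chen, Mazumdar and Yuan \cite{CMY} show that the rate $(s/m)^{1/3}$ is essentially optimal for approximately sparse signals. There are also results for sub-Gaussian entries and flat signals \cite{ALPV}, for isotropic ensembles with dithering \cite{DM}, and for log-concave ensembles \cite{ZSA}. For non-sparse signals, robust polynomial-time recovery from Bernoulli measurements was obtained recently in \cite{CKSV}.

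Where these results apply, they are much sharper than ours. All of them use a distribution whose scale in each direction is known. Forster transforms remove the dependence on scale for arbitrary distributions \cite{DKT}, but the resulting algorithms use more than $n$ measurements. Kelner, Koehler, Meka and Rohatgi \cite{KKMR} find a good diagonal rescaling from few samples, in the setting of linear regression with certain Gaussian designs. Theorem~\ref{thm:main} treats the problem of unknown units for all distributions, from one-bit data, at a higher computational price.

\subsection{Decision lists}

A {\em decision list} of length $k$ on $\{0,1\}^n$ consists of literals $\ell_1,\ldots,\ell_k$ and signs $\sigma_1,\ldots,\sigma_{k+1}$. Its value is $\sigma_j$ for the first $j$ such that $\ell_j=1$, and $\sigma_{k+1}$ if there is no such $j$.

\begin{corollary}[Attribute-efficient learning of decision lists] \label{cor:lists}
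Fix $\e \in (0,1)$. Let $n \ge 3$, $1 \le k \le n$, $n^{-2} \le \d \le 1$ and $1 \le d \le \log n$. Under every distribution on $\{0,1\}^n$, decision lists of length $k$ can be learned to error $\d$, with probability at least $0.99$, from
$$
\d^{-1} \big( k \, n^{1/d} \log (en) \big)^{C(\e)} \text{ examples in time } n^{C(\e) k^{\e} d}.
$$
In particular, $\d^{-1}(k \log (en))^{C(\e)}$ examples suffice for a learner that runs in time $n^{C(\e) k^\e \log n}$.
\end{corollary}

\begin{proof}
Let $\va \in \{0,1\}^{2n+1}$ list the values of all literals and the constant $\ell_{k+1}=1$. We may assume that no literal is repeated in the list. Give $\ell_j$ the coefficient $\sigma_j 3^{-j}$. The resulting signal has the decision list as its sign pattern. By part~\ref{part:lacunary} of Proposition~\ref{prop:cond}, Theorem~\ref{thm:main} applies with $s=k+1$, $b=2s$, $\kappa=3$ and $\tau=0$. Take $L=\lceil 1/\e \rceil$, $M = C_1(\e)\, k\, n^{1/d} \log(en)$ and the smallest admissible $m$. Then $\log M \ge (\log n)/d$, which gives the running time. The last statement is the case $d=\log n$.
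\end{proof}

Whether $\mathrm{poly}(k,\log n)$ examples suffice for a polynomial-time learner was asked by Blum \cite{Blum}, originally in the mistake-bound model. The question was raised again in \cite{BHL, Valiant, KS}; see \cite{Feldman, GKK} for its statistical query version. The bounds known to us, for constant accuracy, are as follows.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
Method & Examples & Time \\
\hline
Rivest \cite{Rivest} & $\mathrm{poly}(n)$ & $\mathrm{poly}(n)$ \\
Winnow \cite{Littlestone} & $2^{O(k)} \log n$ & $2^{O(k)}\mathrm{poly}(n)$ \\
Klivans and Servedio \cite{KS} & $2^{\tilde O(k^{1/3})} \log n$ & $n^{\tilde O(k^{1/3})}$ \\
Exhaustive search & $O(k \log n)$ & $n^{O(k)}$ \\
Corollary~\ref{cor:lists}, $d=\log n$ & $\mathrm{poly}(k,\log n)$ & $n^{O(k^{\e} \log n)}$ \\
Corollary~\ref{cor:lists}, $d$ a large constant & $\mathrm{poly}(k)\, n^{\e}$ & $n^{O(k^{\e})}$ \\
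\hline
\end{tabular}
\end{center}

\medskip

The algorithm of \cite{KS} writes the list as the sign of a polynomial with low degree and small integer weights, and runs Winnow on the monomials. Servedio, Tan and Thaler \cite{STT} extended this tradeoff to higher degrees. Building on the work of Beigel \cite{Beigel}, they also showed that degree $D$ requires weight $2^{\Omega(\sqrt{k/D})}$ for some lists. So polynomial weight forces degree $\Omega(k/\log^2 k)$, and this method cannot use polynomially many examples in time much below that of exhaustive search. Polynomial-time learners are known for unconcentrated distributions \cite{LS}.

For a concrete comparison, let $k = (\log n)^{100}$ and allow $\mathrm{polylog}(n)$ examples. The earlier methods take time $\exp((\log n)^{101-o(1)})$. Corollary~\ref{cor:lists} takes time $\exp((\log n)^{2.01})$. Further, the choice $d=\sqrt{\log n}$ improves both bounds of \cite{KS} at once whenever $\log n \le k^{2/3-3\e}$.

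\subsection{Sparse logistic regression}

The logistic model $\theta(t)=\tanh(t/2)$ and the probit model satisfy the hypotheses of Theorem~\ref{thm:glm}. Suppose that $n,b,\kappa,\d$ are as in Corollary~\ref{cor:poly}, and take $L=\lceil 1/\e \rceil$ and $M = C_1(\e)\,\d^{-1} \kappa s \log(en)$. We find that the conditional probabilities can be estimated to mean squared error $\d$ from $(\d^{-1} \kappa s \log (en))^{C(\e)}$ trials, in time $n^{C(\e)s^\e \log n}$.

The standard analysis of the penalized likelihood \cite{NRWY} needs restricted strong convexity and a bound on the size of $\vx$. The analysis in \cite{PV} allows large signals but needs a Gaussian design. Condition \eqref{eq:floor} needs neither. For example, let the covariates be binary, with any joint law. Let $\vx$ consist of weak effects of total magnitude at most $B$, together with strong effects whose magnitudes differ pairwise by factors of at least $3$. By part~\ref{part:lacunary} of Proposition~\ref{prop:cond}, we have $\sum_j |a_jx_j| \le 3|\ip{\va}{\vx}| + 4B$. So \eqref{eq:floor} holds with $\kappa=3+4B$, however large the strong effects are.

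\section{Deducing Theorems \ref{thm:main} and \ref{thm:glm} from weak recovery} \label{sec:deducing}

Both decoders build their output from simple functions, which we call tests. Put
$$
\Gamma = M^2, \qquad \alpha = M^{\,9 - 10 \cdot 2^L}.
$$
The {\em envelope} of a set $Q \subset \At$ is the function $h_Q = \max_{g \in Q} |g|$, with $h_\emptyset = 0$. For an atom $g$, define
$$
Z(g,Q) = \{ |g| > \Gamma h_Q \} \subset \R^n, \qquad \psi_{g,Q} = \clip \Big( \frac{g}{\Gamma h_Q} \Big).
$$
Where $h_Q=0$, we let $\psi_{g,Q}$ be $1$, $0$ or $-1$ according as $g$ is positive, zero or negative. A {\em test} is a function of the form
$$
T = \one_{Z(g_1,Q_1)} \cdots \one_{Z(g_r,Q_r)} \, \psi_{g_0,Q_0}, \qquad 0 \le r \le L, \quad |Q_0|,\ldots,|Q_r| \le \alpha^{-1/2}.
$$
Tests take values in $[-1,1]$. There are at most $N^{3\alpha^{-1/2}}$ choices for each pair $(g,Q)$, and $\alpha^{-1/2} \ge M^5 \ge 4(L+1)$. Hence
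\begin{equation} \label{eq:count}
\text{the number of tests is at most } N^{1/\alpha}.
\end{equation}
This number is small enough for generalization, but far too large for enumeration. The following result shows that a much shorter list always contains a useful test.

\begin{proposition}[Weak recovery] \label{prop:weak}
Given any vectors $\va_1,\ldots,\va_m$ and any probability measure $\mu$ on $[m]$, one can compute in time \eqref{eq:time} a list of tests $\LL(\mu)$ with the following property. Let $\vy \in \{-1,1\}^m$, and let $S$ be a nonempty set of at most $s$ atoms. If the $(S,\frac{1}{2\kappa})$-clean indices have $\mu$-measure at least $1-\alpha$, then some $T \in \LL(\mu)$ satisfies
$$
\E_\mu \, y T \ge \alpha .
$$
\end{proposition}

We prove this in Section~\ref{sec:weak}. The deductions below use established methods. The first is smooth boosting \cite{Servedio}, in the entropic form of \cite{BHK}. The second is the calibration argument for an unknown monotone link \cite{KalaiSastry, GGKS}.

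\subsection{Proof of Theorem \ref{thm:main}}

For $r \in [m]$, let $W_r$ be the convex set of probability measures on $[m]$ with all masses at most $1/r$. Let $\pi$ denote the uniform measure. For a real function $F$, put
$$
G_F(\mu) = -\alpha \E_\mu yF - \KL(\mu \,\|\, \pi), \qquad \Phi(F) = \max_{\mu \in W_r} G_F(\mu).
$$
The maximizer has the form $\mu^F_i = \min(1/r, \, c\,e^{-\alpha y_i F(\va_i)})$, and $c>0$ can be found by sorting.

\begin{lemma}[One boosting step] \label{lem:boost}
If $|T| \le 1$ and $\E_{\mu^F} yT \ge \alpha$, then $\Phi(F+T) \le \Phi(F) - \alpha^2/2$.
\end{lemma}

\begin{proof}
Let $\mu \in W_r$. First-order optimality of $\mu^F$ gives $G_F(\mu) \le \Phi(F) - \KL(\mu \,\|\, \mu^F)$. By the Gibbs variational principle and Hoeffding's lemma,
$$
G_{F+T}(\mu) - \Phi(F) \le -\alpha \E_\mu yT - \KL(\mu \,\|\, \mu^F) \le \log \E_{\mu^F} e^{-\alpha yT} \le -\alpha^2 + \alpha^2/2 . \qedhere
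$$
\end{proof}

The decoder does the following for each $r \in [m]$. It starts with $F=0$ and performs $H = \lceil 3M/\alpha^2 \rceil$ steps. In each step it adds to $F$ the test $T \in \LL(\mu^F)$ that maximizes $\E_{\mu^F} yT$. Of the $m$ resulting functions, it keeps one with the fewest indices satisfying $y_iF(\va_i) \le 0$, and returns $\hat f = \sign F$. Since $H \le m$, the running time is \eqref{eq:time}.

\medskip

{\em Error on the sample.} We may assume that $\tau \le \alpha$, since otherwise the claimed bound exceeds $1$. Consider $r = \max(1,\lceil \tau m/\alpha \rceil)$. Every $\mu \in W_r$ gives mass at most $\alpha$ to the indices that violate \eqref{eq:regular}. By Lemma~\ref{lem:clean} and Proposition~\ref{prop:weak}, Lemma~\ref{lem:boost} applies at every step. As $\Phi(0)=0$, the final function satisfies $\Phi(F) \le -3M/2 < -\log m$.

If $r$ indices had $y_iF(\va_i) \le 0$, the uniform measure on them would give $\Phi(F) \ge -\log(m/r)$, which is impossible. So there are at most $r-1 \le \tau m/\alpha$ such indices. Consequently $\hat f(\va_i) \ne \sign\ip{\va_i}{\vx}$ for at most $2\tau m/\alpha$ indices.

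\medskip

{\em Generalization.} We use the relative Vapnik--Chervonenkis inequality \cite{AST}. Suppose a class of sets has at most $\Pi$ distinct traces on any $2m$ points. Then with probability at least $1-4\Pi e^{-\d m/4}$, every set in the class satisfies $P - \hat P \le \sqrt{\d P}$, where $P$ is its probability and $\hat P$ its empirical frequency. This implies $P \le 2\hat P + \d$.

Apply this to the sets $\{\sign F \ne \sign\ip{\cdot}{\vx}\}$, where $F$ is a sum of $H$ tests and $\|\vx\|_0 \le s$. By \eqref{eq:count} and Sauer's lemma, we can take $\Pi = N^{H/\alpha} n^s (2m+1)^s$. By \eqref{eq:N} and \eqref{eq:m},
$$
\log \Pi \le M^3 \alpha^{-3} \log(2nb) \le M^{-24} \d m .
$$
So the inequality fails with probability at most $e^{-\d m/8}$. Outside this event, which does not depend on $\vx$ or $\vy$, the error of $\hat f$ is at most $\d + 4\tau/\alpha \le \d + M^{10 \cdot 2^L}\tau$. \qed

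\subsection{Proof of Theorem \ref{thm:glm}}

Put $\eta = \alpha M^{-6}$, and let $\mathcal{G}$ be the set of points $-1 + lM^{-5}$, $l=0,1,\ldots$, that lie in $[-1,1]$. The decoder maintains a function $p : \R^n \to [-1,1]$, initially zero, with residuals $r_i = y_i - p(\va_i)$. It examines the following candidates $T$:
\begin{enumerate}[(a)]
\item $\pm \one_{\{p \ge t\}}$ for $t \in \mathcal{G}$;
\item $\pm \clip(g/\Gamma)$ for $g \in \At$;
\item $\one_{\{|g|>\Gamma\}} T'$ for $g \in \At$ and $T' \in \LL(\mu^g)$, where $\mu^g$ is the probability measure proportional to $|r| \one_{\{|g|>\Gamma\}}$. We skip $g$ if this function vanishes on the sample.
\end{enumerate}
If some candidate has $\E_\pi rT \ge \eta$, the decoder replaces $p$ by $\clip(p+\eta T)$. Otherwise it stops and returns $\hat p=p$.

Each update lowers $\E_\pi r^2$ by at least $\eta^2$, so there are at most $\eta^{-2} \le m$ updates. By \eqref{eq:count}, each is chosen from fewer than $N^{2/\alpha}$ possibilities. Therefore the output lies in a class $\mathcal{F}$ that does not depend on the data and satisfies
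\begin{equation} \label{eq:class}
\log |\mathcal{F}| \le 2\eta^{-2}\alpha^{-1} \log N \le 2M^{-14} m .
\end{equation}
From now on $p$ is the output. Write $u = \ip{\va}{\vx}$, $S=S(\vx)$ and $B = \bigcup_{g \in S} \{|g|>\Gamma\}$.

\medskip

{\em Step 1: points with a large term.} On $B$, \eqref{eq:rounding} and \eqref{eq:floor} give $|u| > \Gamma/\kappa \ge 16M$ and $\cond(\va,\vx) \le \kappa$. At such a point $y \ne \sign u$ with probability at most $e^{-16M}$. So, except with probability $me^{-16M} \le 1/(em)$, every sample point in $B$ satisfies \eqref{eq:regular}. Assume this.

Since $|p| \le 1$, we have $r = y|r|$. For $g \in S$, Proposition~\ref{prop:weak} then supplies a candidate of type (c) with $\E_\pi rT \ge \alpha \E_\pi |r| \one_{\{|g|>\Gamma\}}$, unless the right side is zero. As the decoder has stopped,
\begin{equation} \label{eq:large}
\E_\pi |r| \one_B \le s\eta/\alpha \le M^{-5}.
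\end{equation}

\medskip

{\em Step 2: the other points.} For $t \in \mathcal{G}$, let $V(t)$ be the least $z \in [-M,M]$ with $\theta(z) \ge t$, or $M$ if there is none. Then $V$ is nondecreasing and $|\theta(V(t))-t| \le 2e^{-M}$. Let $v(\va)$ be the value of $V$ at the largest grid point not exceeding $p(\va)$. Thus
\begin{equation} \label{eq:v}
|v| \le M, \qquad |\theta(v)-p| \le 2M^{-5}.
\end{equation}
The function $v$ is a linear combination of candidates of type (a), with coefficients of total magnitude at most $3M$. Hence $|\E_\pi rv| \le 3M\eta$.

Similarly, $u' = \Gamma \sum_{g \in S} \clip(g/\Gamma)$ satisfies $|\E_\pi ru'| \le s\Gamma\eta$. We have $|u'-v| \le M^3$ everywhere. Outside $B$ we have $|u-u'| \le 1/M$ by \eqref{eq:rounding}, and $|u-v| \le M^3$. Together with \eqref{eq:large}, this gives
\begin{equation} \label{eq:small}
\E_\pi \, r (u-v) \one_{B^c} \le s\Gamma\eta + 3M\eta + M^{3} M^{-5} + 2/M \le 3/M .
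\end{equation}

\medskip

{\em Step 3: passing to the distribution.} The functions averaged in \eqref{eq:large} and \eqref{eq:small} are determined by $p \in \mathcal{F}$ and are bounded by $2M^3$. We apply Hoeffding's inequality and take a union bound using \eqref{eq:class}. Their expectations exceed their sample means by at most $1/M$, except with probability $2|\mathcal{F}| \exp(-m/(8M^8)) \le 1/(em)$. Conditioning on $\va$, we obtain
$$
\E |\theta(u)-p| \one_B \le 2/M, \qquad \E (\theta(u)-p)(u-v) \one_{B^c} \le 4/M .
$$
Since $\theta$ is nondecreasing and $1$-Lipschitz, $(\theta(u)-\theta(v))^2 \le (\theta(u)-\theta(v))(u-v)$. By \eqref{eq:v}, it follows that outside $B$,
$$
(\theta(u)-p)^2 \le (\theta(u)-p)(u-v) + 2M^{-5}(M^3+4).
$$
On $B$ we use $(\theta(u)-p)^2 \le 2|\theta(u)-p|$. Adding the two contributions gives $\E(\theta(u)-p)^2 \le 10/M$. \qed

\section{Weak recovery: proof of Proposition \ref{prop:weak}} \label{sec:weak}

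Here is the idea. An atom of $S$ need not correlate with $\vy$, because larger atoms of $S$ may override it wherever it is large. We therefore look for a region in which only a small part of $S$ matters.

To find it, we put weights on all the atoms and build an envelope that, at each sample point, is exceeded by only a tiny fraction of the weight. Suppose some $g_* \in S$ is far above the envelope on a region $Z$ of noticeable measure. Call an atom a partner of $g_*$ if it often exceeds the envelope on $Z$. If few atoms of $S$ are partners, then on $Z$ the signal is effectively much sparser, and we can use induction. If many are, then the partners form a set of tiny weight that contains a large part of $S$. We increase their weights and start again. This can happen only a few times, so we can afford to guess $g_*$ each time.

The weight update and its analysis come from Clarkson's algorithm for linear programming \cite{Clarkson}. Guessing a few members of a hidden set and keeping their neighbors is familiar from the quasi-polynomial search for a planted clique.

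\subsection{Tools: envelopes and peeling}

Let $w : \At \to (0,\infty)$ be a weight function, and write $w(U) = \sum_{g \in U} w(g)$. The next lemma is the greedy bound for hitting sets.

\begin{lemma}[Envelope] \label{lem:envelope}
Let $U \subset \At$ be nonempty and $\rho \in (0,1)$. One can find in time $\mathrm{poly}(m,N)$ a nonempty set $Q \subset U$ with $|Q| \le M/\rho$ such that
\begin{equation} \label{eq:envelope}
w \big( \{ g \in U :\; |g(\va_i)| > h_Q(\va_i) \} \big) \le \rho \, w(U) \quad \text{for every } i \in [m].
\end{equation}
\end{lemma}

\begin{proof}
For each $i$, sort $U$ by decreasing $|g(\va_i)|$. Let $U^{(i)}$ be the shortest initial segment of weight at least $\rho\,w(U)$. If $Q$ meets $U^{(i)}$, then every atom with $|g(\va_i)| > h_Q(\va_i)$ precedes the last element of $U^{(i)}$, and \eqref{eq:envelope} holds for this $i$.

By averaging with respect to $w$, in any family of these segments some atom belongs to at least a $\rho$ fraction of them. Choosing such atoms repeatedly, we meet all $m$ segments after at most $1+\rho^{-1}\log m \le M/\rho$ choices.
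\end{proof}

An envelope could lie far above every atom of $S$, and then it would be useless. We prevent this by {\em peeling}. Given $\mu$, $w$ and $\rho$, put $U_1=\At$. For $l=1,\ldots,N$, do the following:
\begin{enumerate}[1.]
\item let $Q_l \subset U_l$ be the set provided by Lemma~\ref{lem:envelope};
\item let $g_l \in Q_l$ maximize $\mu\{|g| = h_{Q_l}\}$;
\item put $U_{l+1} = U_l \setminus \{g_l\}$.
\end{enumerate}

\begin{lemma}[Peeling] \label{lem:peeling}
For every nonempty $S \subset \At$ there is an index $l$ such that
$$
S \subset U_l \quad \text{and} \quad \mu \big\{ \max_{g \in S} |g| \ge h_{Q_l} \big\} \ge \rho/M .
$$
\end{lemma}

\begin{proof}
Every atom is eventually removed. Take the first $l$ with $g_l \in S$; then $S \subset U_l$. At each point the envelope is attained by some atom of $Q_l$. Hence $\mu\{|g_l| = h_{Q_l}\} \ge 1/|Q_l| \ge \rho/M$.
\end{proof}

\subsection{Construction of the list}

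Put
$$
R = \lceil s^{1/L} \rceil, \qquad t_0 = \Big\lfloor \frac{2R\log N}{\log M} \Big\rfloor,
$$
and for $0 \le j \le L$ put
$$
\nu_j = M^{\,9-10 \cdot 2^j}, \qquad \gamma_j = \frac{1}{4\kappa} + \frac{js}{\Gamma}.
$$
Using $M \ge 16\kappa s$ and $L \le M$, we record that
\begin{equation} \label{eq:params}
\nu_0 = \frac1M, \qquad \nu_j = \frac{\nu_{j-1}^2}{M^9}, \qquad \nu_L=\alpha, \qquad \frac{4s}{M} \le \gamma_j \le \frac{1}{2\kappa}, \qquad R \le s \le \frac{M}{16}.
\end{equation}

We define lists $\LL_j(\mu)$ recursively, and set $\LL(\mu)=\LL_L(\mu)$. The list $\LL_0(\mu)$ consists of the functions $\psi_{g,\emptyset}$ for $g \in \At$. For $j \ge 1$, write $\nu=\nu_{j-1}$. The list $\LL_j(\mu)$ collects everything that is output by the following procedure, started with $w \equiv 1$ and $t=0$.

\medskip

\noindent {\sc Explore}$(w,t)$. Peel with the measure $\mu$, the weights $w$ and $\rho = \nu/M^3$. Then, for every $l \in [N]$ and every $g_* \in \At$:
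\begin{enumerate}[1.]
\item \label{step:direct} Output $\psi_{g_*,Q_l}$.
\item \label{step:restrict} Let $Z = Z(g_*,Q_l)$. If $\mu(Z)>0$, output $\one_Z T$ for all $T \in \LL_{j-1}(\mu_Z)$.
\item \label{step:reweight} If $\mu(Z)>0$, form the set of {\em partners}
$$
P = \big\{ g \in U_l :\; \mu_Z \{ |g| > h_{Q_l} \} > \nu/M \big\}.
$$
Let $w'=Mw$ on $P$ and $w'=w$ elsewhere. If $t<t_0$, call {\sc Explore}$(w',t+1)$.
\end{enumerate}

\medskip

Every set $Q_l$ that occurs has size at most $M^4/\nu_{L-1} \le \alpha^{-1/2}$, so all outputs are tests. The full recursion has depth at most $L(t_0+1)$ and branching at most $2N^2$. Its cost is therefore $m^C N^{CL(t_0+1)}$, which is bounded by \eqref{eq:time} in view of \eqref{eq:N}.

\begin{lemma}[Partners are light] \label{lem:light}
In step~\ref{step:reweight} we always have $w'(\At) \le (1+1/M) \, w(\At)$.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:envelope} holds at every sample point, so we may average it with respect to $\mu_Z$. This gives
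$$
\frac{\nu}{M} \, w(P) \le \sum_{g \in U_l} w(g) \, \mu_Z\{|g|>h_{Q_l}\} \le \frac{\nu}{M^3} \, w(\At).
$$
Hence $w(P) \le w(\At)/M^2$, and $w'(\At) \le w(\At) + M w(P) \le (1+1/M)\,w(\At)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:weak}}

Fix $\vy$. We prove the following statement by induction on $j=0,\ldots,L$, for all measures $\mu$ and all sets $S$.

\begin{quote}
$(H_j)$ \ {\em Suppose that $1 \le |S| \le \min(s,R^j)$, and that the $(S,\gamma_j)$-clean indices have $\mu$-measure at least $1-\nu_j$. Then some $T \in \LL_j(\mu)$ satisfies $\E_\mu yT \ge \nu_j$.}
\end{quote}

\noindent Since $R^L \ge s$ and $\gamma_L \le 1/(2\kappa)$, the proposition follows from $(H_L)$.

For $j=0$ we have $S=\{g\}$, and $y\psi_{g,\emptyset}=1$ at every clean index. So $\E_\mu y\psi_{g,\emptyset} \ge 1-2/M \ge \nu_0$.

Now let $j \ge 1$. Assume $(H_{j-1})$, and let $\mu$ and $S$ satisfy the hypotheses of $(H_j)$. The induction step rests on the next lemma.

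\begin{lemma}[Success or progress] \label{lem:progress}
For every call {\sc Explore}$(w,t)$ in the construction of $\LL_j(\mu)$, at least one of the following holds.
\begin{enumerate}[(i)]
\item Step~\ref{step:direct} or step~\ref{step:restrict} outputs a test $T$ with $\E_\mu yT \ge \nu_j$.
\item For some $l$ and $g_*$, the set of partners in step~\ref{step:reweight} satisfies $|S \cap P| > |S|/R$.
\end{enumerate}
\end{lemma}

Let us first finish the induction using this lemma. Suppose that (i) never occurs. Start from $w \equiv 1$, and in each call follow a branch given by (ii). We pass through calls with $t=0,\ldots,t_0$, and so obtain $t_1=t_0+1$ successive reweightings. Each of them multiplies the weights of more than $|S|/R$ atoms of $S$ by $M$. So at the end some atom of $S$ has weight at least $M^{t_1/R}$. By Lemma~\ref{lem:light}, the total weight is at most $Ne^{t_1/M}$. Since $R \le M/16$, we get
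$$
\log N \ge t_1 \Big( \frac{\log M}{R} - \frac1M \Big) \ge \frac{t_1 \log M}{2R}.
$$
This contradicts the definition of $t_0$. Hence (i) occurs in some call, and $(H_j)$ holds. \qed

\begin{proof}[Proof of Lemma \ref{lem:progress}]
Recall that $\nu=\nu_{j-1}$. Choose $l$ by Lemma~\ref{lem:peeling}, and write $Q=Q_l$ and $h=h_Q$. Thus $S \subset U_l$, and the set $D=\{\max_{g \in S}|g| \ge h\}$ satisfies
\begin{equation} \label{eq:D}
\mu(D) \ge \nu/M^4 .
\end{equation}
We distinguish two cases, according to whether some atom of $S$ is often far above the envelope.

\medskip

{\em Case 1: $\mu(Z(g,Q)) < \nu/M^8$ for all $g \in S$.} Let $B$ consist of the indices that are not $(S,\gamma_j)$-clean or that lie in $Z(g,Q)$ for some $g \in S$. By \eqref{eq:params},
$$
\mu(B) \le \nu_j + \frac{s\nu}{M^8} \le \frac{\nu}{M^7}.
$$
Outside $B$ we have $0 < \max_{g \in S}|g| \le \Gamma h$. So $h>0$ there, no atom of $S$ is clipped, and
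$$
y \sum_{g \in S} \psi_{g,Q} = \frac{y \sum_{g \in S} g}{\Gamma h} \ge \frac{\gamma_j \max_{g \in S}|g|}{\Gamma h} \ge \frac{\gamma_j}{\Gamma} \one_D .
$$
On $B$ the left side is at least $-s$. Using \eqref{eq:D} and $4s/M \le \gamma_j \le 1$, we obtain
$$
\sum_{g \in S} \E_\mu y\psi_{g,Q} \ge \frac{\gamma_j}{\Gamma}\mu(D) - 2s\mu(B) \ge \frac{4s\nu}{M^7} - \frac{2s\nu}{M^7} = \frac{2s\nu}{M^7}.
$$
Hence some $g \in S$ has $\E_\mu y\psi_{g,Q} \ge 2\nu/M^7 \ge \nu_j$. This test is output in step~\ref{step:direct}, so (i) holds.

\medskip

{\em Case 2: for some $g_* \in S$, the set $Z=Z(g_*,Q)$ has $\mu(Z) \ge \nu/M^8$.} Let $P$ be the corresponding set of partners, and put $S'=S \cap P$. Since $|g_*|>h$ throughout $Z$, we have $g_* \in S'$. If $|S'|>|S|/R$, then (ii) holds. So assume that $|S'| \le |S|/R \le R^{j-1}$. We shall apply $(H_{j-1})$ to $\mu_Z$ and $S'$.

Consider an index in $Z$ that is $(S,\gamma_j)$-clean and at which $|g| \le h$ for all $g \in S \setminus S'$. At this index, $\max_{g \in S'}|g| \ge |g_*| > \Gamma h$. Therefore
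$$
y \sum_{g \in S'} g \ge \gamma_j \max_{g \in S}|g| - sh \ge \Big( \gamma_j - \frac{s}{\Gamma} \Big) \max_{g \in S'}|g| = \gamma_{j-1} \max_{g \in S'}|g| > 0 ,
$$
and the index is $(S',\gamma_{j-1})$-clean.

Each $g \in S \setminus S'$ belongs to $U_l$ and is not a partner, so $\mu_Z\{|g|>h\} \le \nu/M$. Thus the indices that are not $(S',\gamma_{j-1})$-clean have $\mu_Z$-measure at most
\begin{equation} \label{eq:noise}
\frac{\nu_j}{\mu(Z)} + \frac{s\nu}{M} \le \frac{\nu}{M} + \frac{s\nu}{M} \le \nu .
\end{equation}
By $(H_{j-1})$, some $T \in \LL_{j-1}(\mu_Z)$ has $\E_{\mu_Z} yT \ge \nu$. The test $\one_Z T$ is output in step~\ref{step:restrict}, and
$$
\E_\mu \, y \one_Z T \ge \mu(Z)\,\nu \ge \nu^2/M^8 \ge \nu_j .
$$
So (i) holds.
\end{proof}

\section{Discussion}

For arbitrary measurement vectors, two things can make the margin of a sparse signal small: terms of very different sizes, and terms that cancel. We have shown that the first can be overcome with polynomially many measurements in time subexponential in $s$. Decision lists exhibit only this first obstacle, which is why they are covered in full.

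Two features of the proof stand between it and a polynomial-time algorithm. The factor $s^{\e}$ in the exponent comes from \eqref{eq:noise}. Making the discarded atoms rare forces us into a small region, and this magnifies the noise left by earlier levels. The tolerated noise is thus squared at each level, so we can afford only a bounded number of levels. Yet this noise consists of atoms of $S$ and is far from adversarial. An analysis that exploits this might give time $n^{\mathrm{polylog}(n)}$. The factor $\log n$ arises because each guess reveals only about $\log M$ bits about each partner. We do not know whether it is necessary.

It would also be interesting to obtain the same bounds in the mistake-bound model, and to have the decoder return a sparse vector instead of a sum of tests.

\begin{thebibliography}{99}

\bibitem{ALPV} A.~Ai, A.~Lapanowski, Y.~Plan and R.~Vershynin, One-bit compressed sensing with non-Gaussian measurements. {\em Linear Algebra Appl.} 441 (2014).

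\bibitem{AST} M.~Anthony and J.~Shawe-Taylor, A result of Vapnik with applications. {\em Discrete Appl. Math.} 47 (1993).

\bibitem{BHK} B.~Barak, M.~Hardt and S.~Kale, The uniform hardcore lemma via approximate Bregman projections. {\em SODA} (2009).

\bibitem{Beigel} R.~Beigel, Perceptrons, PP, and the polynomial hierarchy. {\em Comput. Complexity} 4 (1994).

\bibitem{Blum} A.~Blum, Learning Boolean functions in an infinite attribute space. {\em STOC} (1990).

\bibitem{BHL} A.~Blum, L.~Hellerstein and N.~Littlestone, Learning in the presence of finitely or infinitely many irrelevant attributes. {\em J. Comput. System Sci.} 50 (1995).

\bibitem{BB} P.~Boufounos and R.~Baraniuk, 1-bit compressive sensing. {\em CISS} (2008).

\bibitem{CKSV} G.~Chandrasekaran, A.~Klivans, K.~Stavropoulos and A.~Vasilyan, A fully polynomial-time algorithm for robustly learning halfspaces over the hypercube. arXiv:2511.07244.

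\bibitem{CMY} J.~Chen, A.~Mazumdar and M.~Yuan, Near-optimal lower bounds on one-bit compressed sensing of approximately sparse signals. arXiv:2607.06750.

\bibitem{Clarkson} K.~Clarkson, Las Vegas algorithms for linear and integer programming when the dimension is small. {\em J. ACM} 42 (1995).

\bibitem{DKT} I.~Diakonikolas, D.~Kane and C.~Tzamos, Forster decomposition and learning halfspaces with noise. arXiv:2107.05582.

\bibitem{DM} S.~Dirksen and S.~Mendelson, Non-Gaussian hyperplane tessellations and robust one-bit compressed sensing. arXiv:1805.09409.

\bibitem{Feldman} V.~Feldman, Open problem: the statistical query complexity of learning sparse halfspaces. {\em COLT} (2014).

\bibitem{GGKS} A.~Gollakota, P.~Gopalan, A.~Klivans and K.~Stavropoulos, Agnostically learning single-index models using omnipredictors. {\em NeurIPS} (2023).

\bibitem{GKK} A.~Gollakota, S.~Karmalkar and A.~Klivans, The polynomial method is universal for distribution-free correlational SQ learning. arXiv:2010.11925.

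\bibitem{JLBB} L.~Jacques, J.~Laska, P.~Boufounos and R.~Baraniuk, Robust 1-bit compressive sensing via binary stable embeddings of sparse vectors. {\em IEEE Trans. Inform. Theory} 59 (2013).

\bibitem{KalaiSastry} A.~Kalai and R.~Sastry, The Isotron algorithm: high-dimensional isotonic regression. {\em COLT} (2009).

\bibitem{KKMR} J.~Kelner, F.~Koehler, R.~Meka and D.~Rohatgi, Lasso with latents: efficient estimation, covariate rescaling, and computational-statistical gaps. {\em COLT} (2024).

\bibitem{KS} A.~Klivans and R.~Servedio, Toward attribute efficient learning of decision lists and parities. {\em J. Mach. Learn. Res.} 7 (2006).

\bibitem{Littlestone} N.~Littlestone, Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. {\em Machine Learning} 2 (1988).

\bibitem{LS} P.~Long and R.~Servedio, Attribute-efficient learning of decision lists and linear threshold functions under unconcentrated distributions. {\em NIPS} (2006).

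\bibitem{MM} N.~Matsumoto and A.~Mazumdar, Robust 1-bit compressed sensing with iterative hard thresholding. arXiv:2310.08019.

\bibitem{NRWY} S.~Negahban, P.~Ravikumar, M.~Wainwright and B.~Yu, A unified framework for high-dimensional analysis of $M$-estimators with decomposable regularizers. {\em Statist. Sci.} 27 (2012).

\bibitem{PV} Y.~Plan and R.~Vershynin, Robust 1-bit compressed sensing and sparse logistic regression: a convex programming approach. {\em IEEE Trans. Inform. Theory} 59 (2013).

\bibitem{Rivest} R.~Rivest, Learning decision lists. {\em Machine Learning} 2 (1987).

\bibitem{Servedio} R.~Servedio, Smooth boosting and learning with malicious noise. {\em J. Mach. Learn. Res.} 4 (2003).

\bibitem{STT} R.~Servedio, L.-Y.~Tan and J.~Thaler, Attribute-efficient learning and weight-degree tradeoffs for polynomial threshold functions. {\em COLT} (2012).

\bibitem{Valiant} L.~Valiant, Projection learning. {\em Machine Learning} 37 (1999).

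\bibitem{ZSA} C.~Zhang, J.~Shen and P.~Awasthi, Efficient active learning of sparse halfspaces with arbitrary bounded noise. arXiv:2002.04840.

\end{thebibliography}

\end{document}
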